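\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\St}{\mathcal{A}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ba}{Bar}

\newtheorem{thi}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{cor}[pr]{Corollary}
\newtheorem{lm}[pr]{Lemma}

\title{On the vanishing range for the homology of automorphism groups of free groups with polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a reduced covariant functor of polynomial degree $d$ from free groups to abelian groups. Djament and Vespa showed that $H_i(\mathrm{Aut}(\Z^{*n});F(\Z^{*n}))$ vanishes stably. We show that the optimal threshold for $n$ is $\max(i+d,(3i+d+3)/2)$, up to an error $O(\log 2d)$. This value is exact when $d\geq 2i+3$ and, for each $d$, in infinitely many degrees $i$. We also prove that the error term cannot be removed altogether.
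\end{abstract}

\section*{Introduction}

Let $G_n$ be the automorphism group of the free group $\Z^{*n}$. In each degree, the integral homology of $G_n$ is eventually independent of $n$ (Hatcher and Vogtmann \cite{HV}), and its limit is the homology of the infinite symmetric group (Galatius \cite{Gal}). For twisted coefficients, the basic result is due to Djament and Vespa \cite{DV}. Let $F$ be a polynomial functor from the category $\gr$ of finitely generated free groups to abelian groups, and assume that $F$ is \emph{reduced}, that is, zero on the trivial group. Then the groups
\[H_i(G_n;F):=H_i(G_n;F(\Z^{*n}))\]
have zero colimit over $n$. The stable homology has since been studied for contravariant and mixed coefficients as well \cite{Dj,RW18,Lin}. Here we return to the covariant theorem and ask from which rank onwards the vanishing holds.

Put $\ell(d)=0$ for $d\leq 3$ and $\ell(d)=2\lfloor\log_2 d\rfloor-2$ for $d\geq 4$.

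\begin{thi}\label{th1}
Let $F:\gr\to\mathbf{Ab}$ be reduced and polynomial of degree at most $d$. Then $H_i(G_n;F)=0$ under either of the conditions
\begin{align}
n&>\max\Big(i+d+\ell(d),\ \frac{3i+d+3}{2}\Big),\tag{A}\\
n&>\max\Big(i+d,\ \frac{4i+d+4}{2}\Big).\tag{B}
\end{align}
\end{thi}

The stability theorem of Randal-Williams and Wahl \cite[Theorem G]{RWW} gives vanishing for $n\geq 2i+d+3$. With constant coefficients, stability of slope $2/3$ is known away from $2$ by \cite[\S18]{GKRW}, and at the prime $2$ by recent work of Wang \cite{Wang}, who also shows that this slope is optimal there. Miller, Patzt and Petersen \cite{MPP} transfer such improvements to polynomial coefficients. This leads to a range $n>\frac32 i+d+O(1)$, the best integral range that we can extract from the literature. Theorem~\ref{th1} lowers the coefficient of $i$ to $1$ when $d$ is large, and that of $d$ to $\frac12$ when $i$ is large. (For irreducible rational coefficients there are ranges of another kind, independent of the degree \cite{MPPRW}.)

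Our second result shows that very little room is left. Let $T^d$ and $\Lambda^d$ be the tensor and exterior powers of the mod $2$ abelianization.

\begin{thi}\label{th2}
\begin{enumerate}
\item For all $i\geq0$ and $d\geq1$, we have $H_i(G_{i+d};\Lambda^d)\neq0$.
\item Let $i\geq0$ and $d\geq 1$ satisfy $i+d\equiv2$ or $3\pmod 8$, and let $n=\lfloor(3i+d+3)/2\rfloor$. If $n>i+d+\ell(d)$, then $H_i(G_n;T^d)\neq0$.
\item For every $c$, there exist $n,i,d$ with $n>\max(i+d,(3i+d+c)/2)$ and $H_i(G_n;T^d)\neq0$.
\end{enumerate}
\end{thi}

Let $\nu(i,d)$ be the largest $n$ such that $H_j(G_n;F)\neq0$ for some $j\leq i$ and some reduced $F$ of degree at most $d$. The two theorems give $\nu(i,d)=i+d$ for $d\geq2i+3$, and $\nu(i,d)=\lfloor(3i+d+3)/2\rfloor$ in the situation of Theorem~\ref{th2}(2). Lowering $i$ by at most $6$ to meet the congruence, we get in all cases
\[\Big|\,\nu(i,d)-\max\Big(i+d,\frac{3i+d+3}{2}\Big)\Big|\leq\ell(d)+10.\]
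One would like Theorem~\ref{th1} to hold without the term $\ell(d)$. Theorem~\ref{th2}(3) shows that this is false, even if the constant $3$ is increased. We do not determine the least possible correction, and we do not claim that it grows logarithmically.

\medskip

The proof of Theorem~\ref{th1} takes the theorem of Djament and Vespa as an input. It uses the bar construction approach to stability \cite{GKRW,Hep} and the dual $A$ of the stability Hopf algebra of Randal-Williams \cite{RW25}. It has three steps.
\begin{enumerate}
\item In Section~\ref{s2} we filter the chains with coefficients in a tensor power of the abelianization. The main piece is governed by a tensor power of a single $A$-module $P$.
\item In Section~\ref{s3} we show that, at the prime $2$, the algebra $A$ acts faithfully on large tensor powers of $P$. The key is that $\Lambda^{n-t}$ is dual to $\Lambda^t$ in rank $n$. Thus Djament's \emph{stable contravariant} theorem \cite{Dj} gives \emph{unstable covariant} information.
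\item In Section~\ref{s4} we turn faithfulness into a vanishing line in the manner of Adams \cite{Ad}, using the regularity theorem for FI-modules. Section~\ref{s5} concludes.
\end{enumerate}
Theorem~\ref{th2} is proved in Section~\ref{s6}. The idea of detecting periodic classes through the subalgebra $\St(1)$ of the Steenrod algebra is taken from Wang's treatment of constant coefficients \cite{Wang}.

\section{Notation and recollections}

We write $k=\F_p$, $\ab$ for the abelianization functor, $V=\ab\otimes k$, $T^d=V^{\otimes d}$ and $\Lambda^d=\Lambda^dV$. Linear duals are denoted by $(-)^\vee$. Recall that the groups $G_n$ are of type $FP_\infty$.

\subsection{Results used}

\begin{description}
\item[(R1)] \cite[Th\'eor\`eme 1]{DV} If $F$ is reduced and polynomial, then $\mathrm{colim}_nH_*(G_n;F)=0$.

\item[(R2)] \cite[\S4]{Hep}, after \cite{HV}. The splitting poset of a free group $G$ of rank $n$ is $(n-3)$-connected. We use this in the following form. Let $\beta(G)$ be the complex with basis, in degree $q$, the ordered decompositions $G=H_1*\dots*H_q$ into nontrivial subgroups, the differential being the alternating sum of the mergers of adjacent factors. Its homology is concentrated in degree $n$.

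\item[(R3)] \cite[\S2 of the arXiv version]{Dj} For a polynomial functor $X$ from $\gr^{op}$ to $k$-vector spaces, $\mathrm{colim}_nH_*(G_n;X)$ is the tensor product of $\mathrm{colim}_nH_*(G_n;k)$ with the homology of
\[X\otimes^{\mathbf L}_{\gr}\bigoplus_{m\geq0}\big(T^m\otimes^{\mathbf L}_{\mathfrak S_m}\mathrm{sgn}\big)[m].\]
In each degree the colimit is attained for large $n$ \cite{RWW}.

\item[(R4)] \cite{Qu,Bet,vdK} For fixed $(i,t)\neq(0,0)$ and large $n$, we have $H_i(GL_n(\F_2);\Lambda^t(\F_2^n)^\vee)=0$.

\item[(R5)] \cite{CE}, \cite[Proposition 3.1]{CMNR} An FI-module generated in degrees $\leq u$ and presented in degrees $\leq v$ has no torsion in degrees $\geq u+v$.

\item[(R6)] (D\'ecalage, \cite[I.4.3.2]{Ill}.) For a functor $X$ of vector spaces, let $LX$ be the complex obtained by applying $X$ to the nerve of $V$. Then $L(\otimes^d)\simeq T^d[d]$ and $LS^m\simeq\Lambda^m[m]$, compatibly with products, and $L\Lambda^2\simeq\Gamma^2V[2]$.

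\item[(R7)] \cite[Chapter 3]{Rav} The relation $h_1^3=h_0^2h_2$ holds in the cohomology of the mod $2$ Steenrod algebra $\St$. The subalgebra $\St(1)$ generated by $\Sq^1,\Sq^2$ has cohomology
\[\F_2[h_0,h_1,v,w]/(h_0h_1,\ h_1^3,\ h_1v,\ v^2-h_0^2w),\]
with generators in bidegrees $(s,t)=(1,1),(1,2),(3,7),(4,12)$.
\end{description}

\subsection{Modules over the algebra of chains}

The free product makes the normalized chains $R=\bigoplus_nC_*(G_n;k)$ into an augmented differential graded algebra, which underlies an $E_\infty$-algebra (see \cite{GKRW}). It is bigraded by \emph{rank} $n$ and \emph{degree} $i$, and $[n,i]$ denotes a shift. Tensor products over $R$ are derived. A functor $F$ from $\gr$ to $k$-vector spaces, or a complex of such functors, defines an $R$-module $M(F)=\bigoplus_nC_*(G_n;F)$. There are products $M(F)\otimes_RM(F')\to M(F\otimes F')$.

For an $R$-module $M$ put
\[K^{n,i}(M)=\Tor^R_{n,i}(k,M)^\vee=[M,k[n,i]],\qquad K(F)=K(M(F)),\qquad \hA=K(k).\]
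We apply $K$ only to modules whose homology lies in nonnegative bidegrees and is finite-dimensional in each.

We use the standard formalism of the Adams spectral sequence for $R\to k$. The Yoneda algebra $\hA$ is a cocommutative Hopf algebra. It acts on $K(M)$, and $K(M\otimes_RM')=K(M)\otimes K(M')$ with the diagonal action. Filtering the cobar-bar resolution of $M$ by cobar length gives a natural spectral sequence
\begin{equation}\label{ss}
E_2^s=\Ext^s_{\hA}(K(M),k)\Longrightarrow H_{*,*}(M),
\end{equation}
which is a module over that of $R$. A class in $E_2^s$ of internal bidegree $(n,i+s)$ has \emph{total bidegree} $(n,i)$. The filtration is finite in each rank, so the spectral sequence converges.

The generator $\sigma$ of $H_0(G_1)$ acts by stabilization. Let $R/\sigma$ be its cone and $M/\sigma=R/\sigma\otimes_RM$, so that we have exact sequences
\begin{equation}\label{les}
H_{n+1,i+1}(M)\to H_{n+1,i+1}(M/\sigma)\to H_{n,i}(M)\xrightarrow{\sigma}H_{n+1,i}(M).
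\end{equation}
The module $D=K(R/\sigma)$ has basis $1,a$, where $a$ generates $\hA^{1,1}$, and $K(M/\sigma)=D\otimes K(M)$.

\begin{lm}\label{dev}
Fix $n$ and $i$. Suppose that $H_j(G_n;\ab^{\otimes d'})=0$ for $j\leq i$ and $1\leq d'\leq d$. Then $H_j(G_n;F)=0$ for $j\leq i$ and every reduced $F$ of degree at most $d$. The same holds over $k$, with $T^{d'}$ in place of $\ab^{\otimes d'}$ and $\Tor^R_{n,j}(k,M(-))$ in place of $H_j(G_n;-)$.
\end{lm}

\begin{proof}
By the structure theory of polynomial functors in \cite{DV}, there is a map $\ab^{\otimes d}\otimes_{\mathfrak S_d}\mathrm{cr}_dF\to F$ which is an isomorphism on $d$-th cross effects. Moreover the exact functor $\mathrm{cr}_d$ sends $\ab^{\otimes d}\otimes_{\mathfrak S_d}L$ to $L$. Take a free resolution $L_\bullet$ of the $\mathfrak S_d$-module $\mathrm{cr}_dF$. The terms of $\ab^{\otimes d}\otimes_{\mathfrak S_d}L_\bullet$ are sums of copies of $\ab^{\otimes d}$. The cone of its map to $F$ has reduced homology functors of degree less than $d$. We conclude by induction on $d$ and the hyperhomology spectral sequences.
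\end{proof}

\section{Tensor powers of the abelianization}\label{s2}

The next proposition is a form of the transfer of vanishing lines of \cite{GKRW}.

\begin{pr}\label{filt}
We have $\hA^{n,i}=0$ for $i<n$. Moreover there are $R$-modules $C_m$ ($m\geq1$), with $C_1=M(V)$, such that:
\begin{enumerate}
\item $K^{n,i}(C_m)=0$ unless $i\geq n-1\geq0$;
\item $M(T^d)$ has a finite filtration with quotients $C_{m_1}\otimes_R\dots\otimes_RC_{m_q}$, one for each partition of $\{1,\dots,d\}$, the $m_j$ being the sizes of the blocks. Its first step is the product map $M(V)^{\otimes_Rd}\to M(T^d)$.
\end{enumerate}
\end{pr}

\begin{proof}
Consider functors to chain complexes over $k$ from the groupoid of pairs $(G,S)$, where $G$ is in $\gr$ and $S$ is a finite set. We call $|S|$ the arity. Their tensor product is
\[(X\otimes X')(G,S)=\bigoplus_{G=H*H',\ S=S_1\sqcup S_2}X(H,S_1)\otimes X'(H',S_2).\]
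If $X$ vanishes in rank $0$, then $\mathfrak S_q$ permutes the summands of $X^{\otimes q}$ freely. Hence, in every characteristic, $\Sym X$ commutes with homology and we have the Koszul quasi-isomorphism $\Ba(\Sym X)\simeq\Sym(X[1])$.

Let $\cT$ be the commutative algebra $\cT(G,S)=V(G)^{\otimes S}$. Since $V$ takes free products to direct sums,
\[\Ba(\cT)(G,S)=\beta(G)\otimes V(G)^{\otimes S}.\]
By (R2), its homology lies in degree equal to the rank. Taking homotopy orbits for the groups $G_n$ is a symmetric monoidal functor. It sends the arity $0$ part of $\cT$ to $R$ and the arity $d$ part to $M(T^d)$. In arity $0$ this proves the assertion on $\hA$.

We build a quasi-isomorphism $\cS=(\Sym U,\partial)\to\cT$ by induction on the rank. Given the algebra $\cS^{<n}$ on the generators of rank less than $n$, adjoin in rank $n$ the complex $U_n=\mathrm{Cone}(\cS^{<n}_n\to\cT_n)$, so that $\cS_n=\cS^{<n}_n\oplus U_n$ is the mapping cylinder.

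We claim that $U_n[1]$ has no homology in degrees below $n$. Filtering $\Ba(\cS^{<n})$ by the number of generators gives an associated graded object quasi-isomorphic to $\Sym(U_{<n}[1])$. By induction, $\Ba(\cS^{<n})_n$ thus has no homology in degrees below $n$. The same is true of $\Ba(\cS)_n\simeq\Ba(\cT)_n$. The quotient of the second complex by the first is $U_n[1]$, which proves the claim.

Let $\cS^0$ be the arity $0$ part of $\cS$. The differential does not decrease the number of generators of positive arity in a monomial. Filter $\cS$ by this number, and let $\mathcal C_m=\cS^0\otimes U(-,\{1,\dots,m\})$ be the quotient of the arity $m$ part in which it equals $1$. These are semifree $\cS^0$-modules. The associated graded object in arity $d$ is the sum, over the partitions of $\{1,\dots,d\}$, of the products $\mathcal C_{m_1}\otimes_{\cS^0}\dots\otimes_{\cS^0}\mathcal C_{m_q}$.

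Let $C_m$ be the homotopy orbits of $\mathcal C_m$. Then (2) holds, and it shows by induction that $C_m$ is of finite type. Finally $\Tor^R_{n,*}(k,C_m)$ is the homology of $G_n$ with coefficients in the arity $m$ part of $U_n$, which gives (1).
\end{proof}

Thus $A=\bigoplus_tA_t$, where $A_t=\hA^{t,t}$, is a connected Hopf subalgebra of $\hA$. For $F=T^d$ or $\Lambda^d$, define a graded $A$-module by
\[P(F)_t=K^{d+t,t}(F),\]
and put $P=P(V)$. The space $P_0=H_0(G_1;V)^\vee$ is zero for odd $p$. For $p=2$ it has one generator $x$, and we let $e:P\to k$ be the $A$-linear projection onto $P_0$.

The first assertion below is also a case of the results of \cite{MPP}.

\begin{cor}\label{inj}
If $F$ is a reduced functor of degree at most $d$ with values in $k$-vector spaces, then $\Tor^R_{n,i}(k,M(F))=0$ for $n-i>d$. The natural maps $P(\Lambda^d)\to P(T^d)\to P^{\otimes d}$ are injective.
\end{cor}

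\begin{proof}
For a product of $q$ modules $C_m$, the functor $K$ is concentrated in $n-i\leq q$. This gives the first assertion for $T^d$, hence in general by Lemma~\ref{dev}. It also shows that $K$ of the cone of $M(V)^{\otimes_Rd}\to M(T^d)$ vanishes for $n-i=d$, so the second map is injective. For the first map, apply the first assertion to the kernel of $T^d\to\Lambda^d$.
\end{proof}

\section{The auxiliary Hopf algebra $A$}\label{s3}

\begin{lm}\label{low}
We have $A_1=ka$. If $p$ is odd, then $A_2=0$. If $p=2$, then $A_2$ has one generator $b$, and $ab$ and $ba$ are linearly independent.
\end{lm}

\begin{proof}
The algebra $\hA$ is the cohomology of the dual bar construction on $R$, with the concatenation product. The class $a$ is represented by $[1]$, where $1\in C^0(G_1)$, and $A_2$ is the kernel of $H^1(G_2;k)\to H^1(G_1\times G_1;k)$.

The abelianization of $G_2$ is $(\Z/2)^2$. It is detected by the determinant and by the sign character $\varsigma$ of the quotient $GL_2(\F_2)\cong\mathfrak S_3$. This computes $A_2$, with $b=[\varsigma]$.

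If $\lambda[1|\varsigma]+\mu[\varsigma|1]$ is a coboundary, then some character of $G_3$ restricts to $\lambda\varsigma$ on $G_1\times G_2$ and to $\mu\varsigma$ on $G_2\times G_1$. The only nontrivial character of $G_3$ is the determinant, which is nontrivial on $G_1$. Hence $\lambda=\mu=0$.
\end{proof}

\begin{lm}\label{crit}
Let $f:M\to k[m,0]$ be nonzero on homology. If $H_{m+u,i}(M)=0$ for $i<u\leq t$, then the map $A_t\to K(M)$, $\theta\mapsto\theta f$, is injective.
\end{lm}

\begin{proof}
The fibre $N$ of $f$ satisfies the same vanishing hypothesis. Its filtration by rank bounds $K(N)$ by $\hA\otimes H(N)^\vee$. Since $\hA^{n,i}=0$ for $i<n$, we get $K^{m+t,t-1}(N)=0$. This group surjects onto the kernel of $f^*:A_t\to K^{m+t,t}(M)$.
\end{proof}

In the rest of this section $p=2$. The functor $\Lambda^m$ vanishes in ranks below $m$ and gives the trivial representation in rank $m$. This defines a class $\lambda_m\in K^{m,0}(\Lambda^m)$, whose image in $P^{\otimes m}$ is $x^{\otimes m}$.

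\begin{pr}\label{faith}
For fixed $t$ and large $m$, the map $A_t\to P^{\otimes m}$, $\theta\mapsto\theta x^{\otimes m}$, is injective. In particular, no nonzero primitive element of $A$ kills $x$.
\end{pr}

\begin{proof}
By Corollary~\ref{inj} and Lemma~\ref{crit}, it suffices to show that $H_i(G_{m+u};\Lambda^m)=0$ for fixed $i<u$ and large $m$. In rank $m+u$, the representation $\Lambda^m$ is isomorphic to the value of the contravariant functor $X=(\Lambda^u)^\vee$.

Let $I(G)$ be the augmentation ideal of $k[G]$. The normalized bar complex is a projective resolution of $V$ with $I^{\otimes(j+1)}$ in degree $j$ (see \cite{DV}). So $T^q$ has a projective resolution whose degree $j$ term is a sum of copies of $I^{\otimes(j+q)}$. Now $X\otimes_\gr I^{\otimes l}$ is the cross effect $\mathrm{cr}_lX(\Z,\dots,\Z)$, which is zero unless $l=u$. Hence $\Tor^\gr_j(X,T^q)=0$ unless $j+q=u$. The complex in (R3) therefore has no homology in degrees below $u$.
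\end{proof}

We also need some explicit elements of $A$ and of $P(T^d)$. Let $\Phi$ be the $\St$-submodule of $\F_2[x]=H^*(\Z/2)$ spanned by the $x^{2^l}$. We regrade it so that $x^{2^l}$ has degree $2^l-1$. Let $Q\subset\Phi$ be the $\St(1)$-submodule spanned by $x,x^2,x^4$.

\begin{pr}\label{steen}
There is a map of Hopf algebras $\St\to A$ and an $\St$-linear map $\kappa:\Phi\to P$, with $\kappa(x)=x$, whose $d$-th tensor power takes values in $P(T^d)$ for every $d$. The first map sends $\Sq^1,\Sq^2$ to $a,b$ and is injective on $\St(1)$. The map $\kappa$ is injective on $Q$.
\end{pr}

\begin{proof}
A monomial $f=x^{m_1}\otimes\dots\otimes x^{m_d}$ in $\Phi^{\otimes d}$ has \emph{weight} $m=\sum m_j$. It defines a natural map $\otimes^d\to S^m$, namely $w_1\otimes\dots\otimes w_d\mapsto\prod w_j^{m_j}$. The action of $\St$ corresponds to composition with the Steenrod operations on $S^*$. By (R6), $f$ gives a morphism $T^d\to\Lambda^m[m-d]$ in the derived category. Put $\kappa(f)=f^*\lambda_m\in P(T^d)$. The product pulls $\lambda_{m+m'}$ back to $\lambda_m\otimes\lambda_{m'}$, so $\kappa(f\otimes f')=\kappa(f)\otimes\kappa(f')$.

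In the same way, $\theta\in\St_t$ gives a morphism $\Lambda^m\to\Lambda^{m+t}[t]$. We claim that for large $m$,
\begin{equation}\label{lift}
\theta^*\lambda_{m+t}=\theta'\lambda_m\quad\text{for some }\theta'\in A_t.
\end{equation}
Define $R',M',K'$ like $R,M,K$, using the groups $GL_n(\F_2)$. Both $\theta^*\lambda_{m+t}$ and $\lambda_m$ are pulled back from $K'(\Lambda^m)$. By (R4), for large $m$ the fibre of $\lambda_m:M'(\Lambda^m)\to k[m,0]$ has no homology in ranks $\leq m+t$ and degrees $\leq t$. So $K'^{\,m+t,t}$ vanishes on this fibre, and $K'^{\,m+t,t}(\Lambda^m)=K'^{\,t,t}(k)\lambda_m$. Pulling back along $R\to R'$ gives (\ref{lift}).

It follows that $\kappa(\theta f)=\theta'\kappa(f)$ for all $f$ of weight $m$. The same holds for $f$ of weight $m-l$: apply the identity to $f\otimes x^{\otimes l}$, then apply $e$ to the last $l$ factors. By Proposition~\ref{faith}, $\theta'$ is unique and independent of large $m$, so the identity holds for all $f$. Evaluating on $x^{\otimes m}$ and on $x^{\otimes m}\otimes x^{\otimes m}$, and using Proposition~\ref{faith} again, we see that $\theta\mapsto\theta'$ preserves products and coproducts.

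The exact sequence $0\to\mathrm{Id}\xrightarrow{x^2}S^2\to\Lambda^2\to0$ and (R6) give an exact sequence
\[K^{2,0}(\Gamma^2V)\to K^{2,0}(\Lambda^2)\to K^{2,1}(V).\]
The first group is zero because $\Gamma^2V$ is generated in rank one, by the elements $v\otimes v$. So $\kappa(x^2)\neq0$, and $\Sq^1\mapsto a$. The image of $\Sq^2$ has $a\otimes a$ in its coproduct, so it is $b$.

The primitives $\Sq^1$ and $[\Sq^1,\Sq^2]$ of $\St(1)$ have nonzero images by Lemma~\ref{low}. Hence $\St(1)$ injects. Finally $\kappa(x^4)=(ab+ba)x$, which is nonzero by Proposition~\ref{faith}.
\end{proof}

\section{Homological algebra over $A$}\label{s4}

For a connected cocommutative Hopf algebra $B$, write $E_B^{s,t}(Y)=\Ext_B^{s,t}(Y,k)$. We use two standard facts. First, filtering $Z$ by degree shows that $E_B^{s,t}(Z\otimes Y)=0$ if $E_B^{s,t-u}(Y)=0$ whenever $Z_u\neq0$. Second, $B$ is free over any Hopf subalgebra $B'$, and $B\otimes_{B'}Y\cong(B\otimes_{B'}k)\otimes Y$ for every $B$-module $Y$. If $J$ denotes the positive part of $B\otimes_{B'}k$, this gives a long exact sequence
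\begin{equation}\label{cr}
E_B^{s-1,t}(J\otimes Y)\to E_B^{s,t}(Y)\to E_{B'}^{s,t}(Y)\to E_B^{s,t}(J\otimes Y)\to E_B^{s+1,t}(Y).
\end{equation}

\begin{lm}\label{FI}
Let $B$ and a nonnegatively graded $B$-module $Y$ be of finite type over $\F_2$, with $Y_0=kx$. Let $g\geq1$ be such that both vanish in degrees $1,\dots,g-1$. Suppose that, for each $t$, the map $\theta\mapsto\theta x^{\otimes m}$ is injective on $B_t$ for large $m$. Then
\[E_B^{1,t}(Y^{\otimes q})=0\quad\text{for }t<g(q/2+1).\]
\end{lm}

\begin{proof}
Fix $t$. We first treat large $q$. Choose $m$ such that $B\to Bx^{\otimes m}$ is bijective in degrees $\leq t$, and put $Y'=Y^{\otimes m}/Bx^{\otimes m}$. For any nonnegatively graded $Z$, the module $Bx^{\otimes m}\otimes Z$ agrees with the free module $B\otimes Z$ in degrees $\leq t$. So
\[E^{1,t}_B(Y'\otimes Z)\to E_B^{1,t}(Y^{\otimes m}\otimes Z)\]
is onto. For $q\geq mt$, it follows that $E_B^{1,t}(Y^{\otimes q})$ is a quotient of $E_B^{1,t}(Y'^{\otimes t}\otimes Y^{\otimes(q-mt)})$. This group is zero, since $Y'$ lies in positive degrees.

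Now $Y^\vee=ke\oplus Y_+^\vee$, where $e$ is invariant. Inserting copies of $e$ makes the degree $t$ part of the cobar complex,
\[C^s(S)=\big((B_+^\vee)^{\otimes s}\otimes(Y^\vee)^{\otimes S}\big)_t,\]
a complex of FI-modules. The FI-module $C^s$ is induced, with generators in degrees at most $\lfloor t/g\rfloor-s$. By the first paragraph, $H^1(C)$ is a torsion submodule of $\mathrm{coker}(C^0\to C^1)$. By (R5) it vanishes on sets of size $q\geq2\lfloor t/g\rfloor-1$. This inequality holds when $t<g(q/2+1)$.
\end{proof}

\begin{pr}\label{line}
Let $q\geq0$ and $s\geq1$, and suppose that $E_A^{s,t}(D\otimes P^{\otimes q})\neq0$.
\begin{enumerate}
\item If $s>\ell(q)$, then $t\geq q+3s-2$.
\item In all cases, $t\geq q/2+2s-1$.
\end{enumerate}
\end{pr}

\begin{proof}
Let $\xi\in A^\vee$ be the primitive element dual to $a$, and let $B_0\subset A$ be dual to $A^\vee/(\xi)$. By Lemma~\ref{low} and Proposition~\ref{steen}, $B_0$ vanishes in degrees $1$ and $2$. So each step of a minimal resolution over $B_0$ raises the lowest degree by at least $3$.

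If $p$ is odd, then $A\otimes_{B_0}k=D$, and our group is $E_{B_0}^{s,t}(P^{\otimes q})$. Since $P_0=0$, we get $t\geq q+3s$, which implies both assertions.

Let $p=2$. Then $\xi$ is not nilpotent, because it maps to $\xi_1\in\St^\vee$. Let $B_m\subset A$ be dual to $A^\vee/(\xi^{2^m})$, and put $E_m^{s,t}=E^{s,t}_{B_m}(D\otimes P^{\otimes q})$.

\emph{Step 1: $E_1^{s,t}=0$ for $s\geq1$ and $t<q+3s$.} Since $B_1\otimes_{B_0}k=D$, this group is $E_{B_0}^{s,t}(P^{\otimes q})$. Put $Y=B_0x\subset P$. By Proposition~\ref{faith}, Lemma~\ref{FI} applies with $g=3$. It gives $E_{B_0}^{s,t}(Y^{\otimes q'})=0$ for $s\geq1$ and $t<3q'/2+3s$. Now $P^{\otimes q}$ is filtered by modules $Y^{\otimes q'}\otimes(P/Y)^{\otimes(q-q')}$, and $P/Y$ lies in positive degrees. The claim follows.

\emph{Step 2: $E_2^{s,t}=0$ for $s\geq1$ and $t<q+3s-2$.} For $B_m\subset B_{m+1}$, the module $J$ is $k$ in degree $2^m$. With $h_m=[\xi^{2^m}]$, the sequence (\ref{cr}) becomes
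\begin{equation}\label{gys}
E_{m+1}^{s-1,t-2^m}\xrightarrow{h_m}E_{m+1}^{s,t}\to E_m^{s,t}\to E_{m+1}^{s,t-2^m}\xrightarrow{h_m}E_{m+1}^{s+1,t}.
\end{equation}
Since $ab$ and $ba$ are independent, some element of $A_3^\vee$ has reduced coproduct $\xi^2\otimes\xi$. So the Hopf subalgebra $\F_2[\xi_1,\xi_2]$ of $\St^\vee$ maps to $A^\vee$, with $\xi_1\mapsto\xi$. This subalgebra equals $\St^\vee$ in degrees $\leq6$, so $h_1^3=h_0^2h_2$ holds in its cohomology. Applying the Frobenius endomorphism gives $h_m^3=h_{m-1}^2h_{m+1}$. Therefore
\[h_m^3=0\quad\text{over }B_{m+1},\text{ for all }m\geq1.\]
By Step 1 and (\ref{gys}), $h_1$ is injective on $E_2^{s,t}$ when $s\geq1$ and $t+2<q+3s$. This region is stable under multiplication by $h_1$, and $h_1$ is nilpotent. So these groups vanish.

\emph{Step 3: proof of (1).} We prove the following by induction on $m\geq2$:
\begin{quote}
if $E_m^{s,t}\neq0$ and $t<q+3s-2$, then $s\leq2(m-2)$ and $t\geq 3s$; if in addition $s\geq1$, then $t-3s\geq2^{\lceil s/2\rceil+1}-3$.
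\end{quote}
For $m=2$, Step 2 forces $s=0$. For the inductive step, write a nonzero element of $E_{m+1}^{s,t}$ as $h_m^ly$, where $y$ is not divisible by $h_m$ and $l\leq2$. By (\ref{gys}), $E_m^{s-l,t-2^ml}\neq0$. The induction hypothesis applies to this group because $2^m>3$. Thus $s\leq2(m-1)$. If $l=0$ we are done. Otherwise $t-3s\geq2^m-3\geq2^{\lceil s/2\rceil+1}-3$, as required.

Now $B_m=A$ in degrees below $2^m$. So if $s\geq1$ and $t-3s\leq q-3$, taking $m$ large gives $q\geq2^{\lceil s/2\rceil+1}$. This implies $s\leq\ell(q)$, which proves (1).

\emph{Step 4: proof of (2).} Part (1) for $q=0$, together with $E_A^{1,1}(D)=0$, shows that $E_A^{s,t}(D)=0$ for $t<2s$. Let $\Omega$ be the kernel of a minimal free cover of $P^{\otimes q}$. By Lemma~\ref{FI} with $g=1$, it lies in degrees $\geq q/2+1$. Our group is a quotient of $E_A^{s-1,t}(D\otimes\Omega)$. Hence $t\geq q/2+1+2(s-1)$.
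\end{proof}

\section{Vanishing of the homology with polynomial coefficients}\label{s5}

\begin{pr}\label{rel}
Let $N=C_{m_1}\otimes_R\dots\otimes_RC_{m_l}$, with $\sum m_j=d$. The second page of (\ref{ss}) for $N/\sigma$ vanishes in total bidegree $(n,i)$ under either of the conditions
\begin{align}
n-i>d+\ell(d)\quad&\text{and}\quad2n>3i+d+2,\tag{A$'$}\\
n-i>d\quad&\text{and}\quad2n>4i+d+2.\tag{B$'$}
\end{align}
Consequently $H_{n,i}(M(T^d)/\sigma)=0$ under either condition.
\end{pr}

\begin{proof}
We first prove the vanishing with $A$ in place of $\hA$. As an $A$-module, $K(C_1)$ is the direct sum of $P$ and a module concentrated in $n-i\leq0$. For $m\geq2$, the module $K(C_m)$ is concentrated in $n-i\leq1\leq m/2$. So $K(N/\sigma)$ is a sum of modules $D\otimes P^{\otimes q}\otimes Z$, where $q\leq d$ and $Z$ lies in bidegrees $(n',i')$ with $i'\geq0$ and $n'-i'\leq(d-q)/2$.

A nonzero class of total bidegree $(n,i)$ therefore requires $E_A^{s,t}(D\otimes P^{\otimes q})\neq0$, with $n=q+t+n'$ and $i=t-s+i'$. In particular
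\[i\geq t-s,\qquad s\geq n-i-d+\frac{d-q}{2}.\]
Under (A$'$) we have $s>\ell(q)$, and Proposition~\ref{line}(1) gives
\[i\geq q+2s-2\geq2n-2i-d-2.\]
Under (B$'$) we have $s\geq1$, and Proposition~\ref{line}(2) gives
\[i\geq q/2+s-1\geq n-i-d/2-1.\]
Each inequality contradicts the corresponding hypothesis.

We pass to $\hA$ by induction on $n$, using the bigraded form of (\ref{cr}) for $A\subset\hA$. Here $J$ lies in bidegrees $(u,u')$ with $u'>u\geq1$. The first term of (\ref{cr}) thus involves only total bidegrees $(n-u,i+1-u')$. These have smaller rank, no larger degree, and no smaller difference between rank and degree. So they satisfy the same condition as $(n,i)$, and the first term vanishes.

The last assertion follows from Proposition~\ref{filt}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
If $(n,i)$ satisfies (A) or (B), then $(n'+1,i+1)$ satisfies (A$'$) or (B$'$) for every $n'\geq n$. By (\ref{les}), $H_i(G_n;T^d)$ injects into the stable homology, which is zero by (R1).

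This holds for every prime $p$, and $H_i(G_n;\ab^{\otimes d})$ is finitely generated. So this group is zero by the universal coefficient theorem. Conditions (A) and (B) persist when $i$ and $d$ decrease, and Lemma~\ref{dev} completes the proof.
\end{proof}

\section{Nonzero classes at the boundary of the range}\label{s6}

In this section $p=2$.

\subsection{The line $n=i+d$}

\begin{proof}[Proof of Theorem~\ref{th2}(1)]
Put $n=i+d$. By duality, it suffices to show that $H^i(G_n;\Lambda^i)\neq0$.

We use Steenrod's splitting of the infinite symmetric product. For a free group $G$ with nerve $BG$, the natural map $SP^\infty(BG)\to B(G_{ab})$ is a weak equivalence, by the Dold--Thom theorem. The simplicial algebra $k[SP^\infty(BG)]$ is the symmetric algebra on the reduced chains of $BG$, and these chains are naturally equivalent to the nerve of $V$. By (R6) we obtain
\[C_*(G_{ab};k)\simeq\bigoplus_m\Lambda^m[m],\]
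naturally in $G$. For any group $\Pi$ acting on $G$, projection to the $i$-th summand gives a natural class $\gamma\in H^i(G_{ab}\rtimes\Pi;\Lambda^i)$.

For $\phi\in G_n$, the determinant of the abelianized Fox Jacobian is a unit $\pm[\delta(\phi)]$ of $\Z[\Z^n]$. By the chain rule, $\delta:G_n\to\Z^n$ is a crossed homomorphism (compare Morita \cite{Mor}). It sends the inversion of the $l$-th generator to $-e_l$. We show that the pullback of $\gamma$ along $(\delta,\mathrm{id}):G_n\to\Z^n\rtimes G_n$ is nonzero on the subgroup $\Pi=(\Z/2)^i$ generated by the first $i$ inversions.

This subgroup acts trivially on $V$, and maps into $\Z^i\rtimes\Pi=W^i$, where $W=\Z\rtimes\Z/2$. By naturality, $\gamma$ restricts on $W^i$ to $\gamma'\cdot e_1\wedge\dots\wedge e_i$, with $\gamma'\in H^i(W^i;k)$. Let $\tau,\alpha\in H_1(W;k)$ be the classes of the generators of $\Z$ and $\Z/2$. By construction $\gamma'(\tau^{\times i})=1$. Since $\Lambda^i$ vanishes in rank $i-1$, naturality also shows that $\gamma'$ kills every product with a factor $\alpha$. The product of the $i$ generators of $H_1(\Z/2;k)$ maps to $(\tau+\alpha)^{\times i}$, on which $\gamma'$ therefore takes the value $1$.
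\end{proof}

\subsection{Periodic families}

Suppose that $K(M)$ is concentrated in $n-i\leq d$, and let $P_M$ be its part with $n-i=d$, graded by $i$. In total bidegree $(n,i)$, the second page of (\ref{ss}) vanishes in filtrations below $s=n-i-d$. In filtration $s$ it equals $E_A^{s,n-d}(P_M)$. We get a natural edge map
\[\varepsilon:H_{n,i}(M)\to E_A^{s,n-d}(P_M).\]
Its image consists of the permanent cycles, and $\varepsilon(\sigma y)=h_0\varepsilon(y)$.

\begin{proof}[Proof of Theorem~\ref{th2}(2)]
Put $B=\St(1)\subset A$, $s=n-i-d>\ell(d)$ and $t=n+1-d$. The pair $(s+d,t+2d)$ has the form $(4l+2,12l+5)$ or $(4l+3,12l+7)$. In particular $t\leq d+3s-1$.

The groups $E_B(D)$ are extensions of the kernel of $h_0$ on $E_B(k)$ by its cokernel. From (R7) we read off three facts:
\begin{itemize}
\item $E_B^{s',t'}(D)=0$ for $t'<3s'-2$;
\item $E_B^{s+d,t+2d}(D)\neq0$, because of $h_1^2w^l$ in the first case and $vw^l$ in the second;
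\item no nonzero element of $E_B^{s+d,t+2d}(k)$ is killed by a power of $h_0$.
\end{itemize}

The positive part of $B/Ba$ has basis $b,ab,bab$, and is isomorphic to $Q$ shifted by $2$. Iterating the connecting map of $0\to Q[2]\to B/Ba\to k\to0$ gives $h_0$-linear maps, natural in $Y$,
\[\partial_Y:E_B^{s',t'}(Y\otimes Q^{\otimes q})\to E_B^{s'+q,t'+2q}(Y).\]
Since $D\otimes B/Ba$ is free, $\partial_D$ is bijective for $s'\geq1$. We may thus choose a nonzero class $\omega\in E_B^{s,t}(D\otimes Q^{\otimes d})$. We lift it to homology in three steps.

First, $\omega$ lifts to $E_B^{s,t}(D\otimes P^{\otimes d})$. Indeed $P^{\otimes d}/Q^{\otimes d}$ is filtered by modules $Q^{\otimes q}\otimes(P/Q)^{\otimes(d-q)}$, and $P/Q$ lies in positive degrees. The obstruction is therefore controlled by the groups
\[E_B^{s+1,t'}(D\otimes Q^{\otimes q})\cong E_B^{s+1+q,t'+2q}(D),\qquad t'\leq t-(d-q)\leq q+3s-1.\]
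They vanish by the first fact.

Second, the class lifts further to $E_A^{s,t}(D\otimes P^{\otimes d})$. In (\ref{cr}) for $B\subset A$, the module $J$ lies in degrees $\geq3$, by Lemma~\ref{low}. As $t-3<d+3s-2$, the obstruction vanishes by Proposition~\ref{line}(1).

Third, this lift has total bidegree $(n+1,i+1)$ in the spectral sequence of $M(V)^{\otimes_Rd}/\sigma$. It is a permanent cycle, because $(n+1,i)$ satisfies (A$'$). Recall that $Q^{\otimes d}\subset P(T^d)\subset P^{\otimes d}$. Pushing forward by the product map, we obtain $y\in H_{n+1,i+1}(M(T^d)/\sigma)$ such that $\varepsilon(y)$ restricts to $\omega$.

Suppose that $H_i(G_n;T^d)=0$. By (\ref{les}), $y$ comes from a class $y'\in H_{i+1}(G_{n+1};T^d)$, and by (R1) a power of $\sigma$ kills $y'$. Let $\omega'\in E_B^{s,t}(Q^{\otimes d})$ be the restriction of $\varepsilon(y')$. A power of $h_0$ kills $\partial_k\omega'$, so $\partial_k\omega'=0$ by the third fact. But $\partial_k\omega'$ maps to $\partial_D\omega\neq0$, a contradiction.
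\end{proof}

\subsection{Necessity of a correction term}

The last argument combines Lemma~\ref{crit} with the conjugation trick that Wood used for the hit problem \cite{Wood}.

\begin{proof}[Proof of Theorem~\ref{th2}(3)]
We may assume that $c$ is a positive integer. Choose $t>c$ such that each of $t+1,\dots,t+c$ has more than $c$ ones in its binary expansion; $t=2^l-1-c$ works for large $l$. Put $d_0=t-1$ and $d_1=d_0+c$.

The inverse of the total square $\Sq$ sends $x$ to $\sum_lx^{2^l}$. Decompose
\[x^{\otimes d_0}\otimes\Sq^{-1}(x^{\otimes c})=\sum_{u\geq0}f_u,\]
with $f_u\in\Phi^{\otimes d_1}$ of degree $u$. If $f_u\neq0$, then $u+c$ is a sum of $c$ powers of $2$. So $f_u=0$ for $t-c<u\leq t$. Applying $\Sq$ to the whole sum gives $(x+x^2)^{\otimes d_0}\otimes x^{\otimes c}$, which has no component of degree $t$. Hence
\begin{equation}\label{chi}
\Sq^tf_0=\sum_{u=1}^{t-c}\Sq^{t-u}f_u.
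\end{equation}

Right multiplication by $e_1\otimes\dots\otimes e_c\in C_0(G_c;T^c)$ is a map of left $R$-modules
\[g:M(T^{d_0})[c,0]\to M(T^{d_1}).\]
On $P(T^{d_1})$, the map $g^*$ applies $e$ to the last $c$ factors. So it kills $\kappa(f_u)$ for $u\geq1$.

Factor $g$ through the module $N$ which equals its source in ranks $\leq d_1+t-c$ and its target in higher ranks, the action across the threshold being defined using $g$. In ranks $\leq d_1+t-c$, the module $K(N)$ agrees with $K$ of the source. So $\kappa(f_u)$ pulls back to zero in $K(N)$ for $1\leq u\leq t-c$. By (\ref{chi}), the pullback $f\in K^{d_1,0}(N)$ of $\kappa(f_0)$ satisfies $\Sq^tf=0$.

The class $f$ is nonzero on homology. The image of $\Sq^t$ in $A$ is nonzero, since it sends $x^{\otimes t}$ to $\kappa(x^2)^{\otimes t}$. By Lemma~\ref{crit}, $H_{d_1+u,i}(N)\neq0$ for some $i<u\leq t$.

This group is $H_i(G_{d+u};T^d)$, where $d=d_0$ if $u\leq t-c$ and $d=d_1$ otherwise. In both cases $u\leq d+1-c$. With $n=d+u$, we get $n>i+d$ and
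\[2n-3i-d\geq d-u+3\geq c+2.\qedhere\]
\end{proof}

For example, $c=2$ and $t=12$ show that condition (A) without the term $\ell(d)$ is insufficient for $d=11$ or for $d=13$.

\end{document}
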